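# A short proof of well-posedness for the stochastic complex Ginzburg–Landau equation on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local and global well-posedness theorems of Robert and Zine for the Wick-ordered stochastic complex Ginzburg–Landau equation with a magnetic Laplacian on a closed surface. The main observation is that any polynomial a priori bound for the equation with bounded coefficients implies global existence for the singular equation. No energy estimate involving distributions is needed. The proof also avoids paraproducts, pseudodifferential expansions and Green function asymptotics, and it gives global existence for a larger range of parameters.

## 1. Introduction

### The theorem

Let $M$ be a closed Riemannian surface and $A$ a smooth real 1-form. Put $D=d-iA$ and $H=D^*D=-\Delta_A$. Let $(\varphi_\ell)$ be an orthonormal eigenbasis of $H$, with eigenvalues $\mu_\ell\ge0$. Fix an integer $m\ge2$ and write
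$$n=2m-1,\qquad a=\alpha_1+i\alpha_2,\qquad b=\beta_1+i\beta_2,\qquad \alpha_1,\gamma>0 .$$

Complex space-time white noise is $\xi=\sum_\ell \dot B_\ell\varphi_\ell$, where the $B_\ell$ are independent two-sided complex Brownian motions with $\mathbb E|B_\ell(1)|^2=1$. The stochastic convolution is $\Psi(t)=\sum_\ell z_\ell(t)\varphi_\ell$, where
$$z_\ell(t)=\sqrt{2\gamma}\int_{-\infty}^te^{-a\mu_\ell(t-s)}dB_\ell(s)\quad(\mu_\ell>0),\qquad z_\ell=\sqrt{2\gamma}\,B_\ell\quad(\mu_\ell=0).$$
Fix a real $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=1$. Set $\Psi_N=\psi(H/N^2)\Psi$ and $\sigma_N(t,x)=\mathbb E|\Psi_N(t,x)|^2$.

Define the Wick polynomials by
$$e^{\lambda z+\lambda'\bar z-\lambda\lambda'\sigma}=\sum_{j,k\ge0}\frac{\lambda^j\lambda'^k}{j!\,k!}P_{jk}(z;\sigma).\tag{1}$$
In Laguerre notation, $P_{m,m-1}(z;\sigma)=(-\sigma)^{m-1}(m-1)!\,L^{(1)}_{m-1}(|z|^2/\sigma)\,z$. The renormalized equation is
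$$\partial_tu_N+aHu_N=-b\,P_{m,m-1}(u_N;\sigma_N)+\sqrt{2\gamma}\,\psi(H/N^2)\xi,\qquad u_N(0)=u_0.\tag{2}$$

Let $\mathcal C^s$ be the closure of $C^\infty(M)$ in the Besov space $B^s_{\infty,\infty}(M)$. The spectral definition used in [RZ] and the definition by charts give the same space [SS]. Fix $-2/n<s_0<0$ and $0<\varepsilon<1/2$, and put
$$E_\tau=C([0,\tau];\mathcal C^{s_0})\cap C((0,\tau];\mathcal C^{2\varepsilon}).$$
Finally, with $r=\alpha_1/|\alpha_2|$, put
$$p_*=2+2\big(r^2+r\sqrt{1+r^2}\big)=\frac{2|a|}{|a|-\alpha_1}\in(2,\infty].$$

**Theorem.** *Let $u_0\in\mathcal C^{s_0}$.*

*(i) There is an almost surely positive stopping time $\tau$, independent of $N$, such that almost surely the following holds. For every $N$, equation (2) has a unique solution $u_N\in\Psi_N+E_\tau$. These solutions converge in $C([0,\tau];\mathcal C^{s_0})$ to a non-trivial process $u\in\Psi+E_\tau$, and $u_N-\Psi_N\to u-\Psi$ in $E_\tau$.*

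*(ii) If $\beta_1>0$ and $2m-2<p_*$, the same holds with $\tau$ replaced by any $T<\infty$.*

### Previous results

Robert and Zine [RZ, Theorems 1.1 and 1.3] proved (i), and proved (ii) under the stronger hypothesis $2m-1<p_*$.

The flat torus was treated earlier by Trenberth [Tr], whose threshold is printed with $2r\sqrt{1+r^2}$ in place of $r\sqrt{1+r^2}$. Also on the torus, Matsuda [Ma] treated $m=2$ for all $r$, and Chen, Chen and Liu [CCL] treated $m=2$ for all $r$ and $m\ge3$ for $2m-1<p_*$.

These proofs use the Da Prato–Debussche decomposition [DPD], as we do. They then follow Mourrat and Weber [MW]: they test the singular remainder equation against $|v|^{p-2}v$ and estimate the pairings with Wick powers in Besov spaces. For the real equation, Chen and Yang [CY] recently carried out this scheme on metric measure spaces, using heat-semigroup paraproducts.

### What is new

The main simplification is in the global argument. Suppose the remainder has norm $R$. We split each Wick power into a distribution of size $R^{-n}$ and a bounded function of size $R^\delta$, where $\delta$ is as small as we like. The first part contributes $O(1)$ by the local estimate. The second part leaves a classical equation, for which a crude polynomial bound gives $R\lesssim R^{J\delta}$ with $J$ fixed. Hence $R\lesssim1$.

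The other steps are shortened as well.

| In [RZ] | Here |
|---|---|
| Semiclassical expansions and Besov product theorems | One heat kernel bound and the Leibniz rule |
| Local Weyl law, Green function asymptotics and tail estimates | Sobolev embedding and one use of Kolmogorov's criterion |
| Energy estimate with distributional coefficients, justified by approximation | Energy estimate with bounded coefficients, closed pointwise |
| Two local theories, in $\mathcal C^{s_0}$ and in $L^p$ | One local theory |

Section 7, which is not needed for the theorem, shows that (ii) also holds for all $m$ and $r$ when $\beta_1>0$ and $\alpha_2\beta_2\ge0$.

The idea of splitting the noise at a scale that depends on the solution comes from Gubinelli and Hofmanová [GH]; see also [JP]. They combine it with paraproducts and the maximum principle, which is unavailable when $\alpha_2\neq0$. Chevyrev and Gubinelli [CG] give a different reduction to a deterministic equation, which requires coercivity in the supremum norm.

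### Standard tools and conventions

We use elliptic regularity and basic spectral theory for $H$, the Sobolev and Gagliardo–Nirenberg inequalities, and the following textbook facts.

* **The Besov norm.** For $0<\eta<1$, the space $B^{-\eta}_{\infty,\infty}$ is the dual of $B^\eta_{1,1}=(L^1,W^{1,1})_{\eta,1}$. We may therefore take $\|f\|_{-\eta}$ to be the best constant in
$$|\langle f,\phi\rangle|\le \|f\|_{-\eta}\,\|\phi\|_{L^1}^{1-\eta}\|\phi\|_{W^{1,1}}^{\eta}\tag{3}$$
(see [BL, Chapters 3 and 6]).
* **Hypercontractivity** [Si, Theorem I.22]. A polynomial $Y$ of degree at most $n$ in jointly Gaussian variables satisfies $\|Y\|_{L^q(\Omega)}\le C_{n,q}\|Y\|_{L^2(\Omega)}$ for $q<\infty$.
* **Kolmogorov's criterion.** A process indexed by a compact rectangle in $\mathbb R^2$, with values in a separable Banach space, has a continuous version if $\mathbb E\|Y_\zeta-Y_{\zeta'}\|^q\le C|\zeta-\zeta'|^{\beta}$ for some $q>0$ and $\beta>2$.

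We fix a time horizon $T\ge1$. Implicit constants may depend on $T$, the fixed parameters and the exponents, but never on $N$.

## 2. Linear estimates

Let $S(t)=e^{-taH}$, with kernel $K_t(x,y)$. We use the classical bound
$$|K_t(x,y)|+\sqrt t\,|\nabla_{x,y}K_t(x,y)|\lesssim t^{-1}e^{-c\,d(x,y)/\sqrt t},\qquad 0<t\le T.\tag{4}$$
For completeness it is proved in the appendix.

Put $|g|_t=\|g\|_{L^\infty}+\sqrt t\,\|\nabla g\|_{L^\infty}$, and note that $|fg|_t\le|f|_t|g|_t$. Integrating (4) gives, for $1\le p\le\infty$,
$$\|K_t(x,\cdot)\|_{L^{p'}}\lesssim t^{-1/p},\qquad |S(t)f|_t\lesssim t^{-1/p}\|f\|_{L^p}.\tag{5}$$

**Lemma 1.** *Let $0<\eta\le\kappa<1$, $0<t\le T$, $f\in\mathcal C^{-\eta}$ and $g\in C^1$. Then:*

*(a) $\|gf\|_{-\eta}\lesssim t^{-\eta/2}|g|_t\|f\|_{-\eta}$.*

*(b) $|S(t)f|_t\lesssim t^{-\eta/2}\|f\|_{-\eta}$, and $\|f\|_{-\eta}\asymp\sup_{0<s\le T}s^{\eta/2}\|S(s)f\|_{L^\infty}$.*

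*(c) $S$ is a strongly continuous semigroup on $\mathcal C^{-\eta}$, and $\|f-S(t)f\|_{-\kappa}\lesssim t^{(\kappa-\eta)/2}\|f\|_{-\eta}$.*

*Proof.* (a) Apply (3) to $\bar g\phi$, using
$$\|\bar g\phi\|_{L^1}\le|g|_t\|\phi\|_{L^1},\qquad \|\bar g\phi\|_{W^{1,1}}\lesssim t^{-1/2}|g|_t\|\phi\|_{W^{1,1}}.$$

(b) Call the supremum $\Theta$. Testing (3) with $\overline{K_s(x,\cdot)}$ and using (4) gives $\Theta\lesssim\|f\|_{-\eta}$. By (5),
$$|S(t)f|_t\lesssim\|S(t/2)f\|_{L^\infty}\lesssim t^{-\eta/2}\Theta.$$
For the converse, let $\|\phi\|_{L^1}=1$ and put $\lambda=\|\phi\|_{W^{1,1}}\ge1$. Then
$$|\langle f-S(t)f,\phi\rangle|=\Big|a\int_0^t\langle DS(s)f,D\phi\rangle\,ds\Big|\lesssim\Theta\,t^{(1-\eta)/2}\lambda.\tag{6}$$
Also $|\langle S(t)f,\phi\rangle|\le\Theta t^{-\eta/2}$. Taking $t=\lambda^{-2}$ gives $|\langle f,\phi\rangle|\lesssim\Theta\lambda^\eta$.

(c) By (b) and (5), $S(t)$ is bounded on $\mathcal C^{-\eta}$, uniformly for $t\le T$. Strong continuity follows from the density of smooth functions. This boundedness and (6) bound the left side of (6) by a constant times
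$$\Theta\lambda^\eta\min(1,\sqrt t\lambda)^{1-\eta}\le\Theta\,t^{(\kappa-\eta)/2}\lambda^\kappa.\qquad\square$$

## 3. Wick powers

**Proposition 2.** *Let $j+k\le n$ and $0<\eta<1$. Almost surely, $P_{jk}(\Psi_N;\sigma_N)$ converges in $C([0,T];\mathcal C^{-\eta})$ as $N\to\infty$.*

*Proof.* We treat the cutoff as a second time variable. For $\zeta=(t,h)\in[0,T]\times(0,1]$, put
$$\Psi_\zeta=\psi(hH)\Psi(t),\qquad Y_\zeta=P_{jk}(\Psi_\zeta;\mathbb E|\Psi_\zeta|^2).$$
Locally in $\zeta$ only finitely many modes occur, so $Y$ is continuous. It suffices to show that it almost surely extends continuously to $h=0$.

*Step 1: the covariance.* We have $\mathbb E[\Psi_\zeta(x)\Psi_{\zeta'}(y)]=0$ and
$$G_{\zeta\zeta'}(x,y):=\mathbb E\big[\Psi_\zeta(x)\overline{\Psi_{\zeta'}(y)}\big]=\sum_\ell c_\ell(\zeta,\zeta')\varphi_\ell(x)\overline{\varphi_\ell(y)}.$$
For $t\ge t'$,
$$c_\ell=\psi(h\mu_\ell)\psi(h'\mu_\ell)\frac{\gamma\,e^{-a\mu_\ell(t-t')}}{\alpha_1\mu_\ell}\quad(\mu_\ell>0),\qquad c_\ell=2\gamma t'\quad(\mu_\ell=0).$$
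Exchanging $\zeta$ and $\zeta'$ conjugates $c_\ell$. Thus $|c_\ell|\lesssim(1+\mu_\ell)^{-1}$, and $c_\ell$ is Lipschitz uniformly in $\ell$. Consequently, for $0<\delta<1$,
$$|c_\ell(\zeta,\zeta')-c_\ell(\zeta,\zeta)|\lesssim|\zeta-\zeta'|^\delta(1+\mu_\ell)^{\delta-1}.$$

Take $p=4n/\eta$ and $\delta=1/(2p)$. If $|e_\ell|\le(1+\mu_\ell)^{\delta-1}$, the embedding $W^{1-2/p,2}\subset L^p$ gives
$$\Big\|\sum_\ell e_\ell\varphi_\ell(x)\overline{\varphi_\ell}\Big\|_{L^p}^2\lesssim\sum_\ell(1+\mu_\ell)^{-1-1/p}|\varphi_\ell(x)|^2\lesssim1.$$
The last bound is uniform in $x$, because the sum is the squared norm of evaluation at $x$ on $W^{1+1/p,2}\subset C^0$. Therefore
$$\|G_{\zeta\zeta'}\|_{L^p(M^2)}\lesssim1,\qquad\|G_{\zeta\zeta'}-G_{\zeta\zeta}\|_{L^p(M^2)}\lesssim|\zeta-\zeta'|^\delta.\tag{7}$$

*Step 2: second moments.* Take the expectation of the product of two generating functions (1) and compare coefficients. This gives Wick's formula
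$$\mathbb E\big[Y_\zeta(x)\overline{Y_{\zeta'}(y)}\big]=Q(G_{\zeta\zeta'}(x,y)),\qquad Q(z)=j!\,k!\,z^j\bar z^k.$$
For $f=Y_\zeta-Y_{\zeta'}$, the kernel $\mathbb E[f(x)\overline{f(y)}]$ is therefore
$$Q(G_{\zeta\zeta})-Q(G_{\zeta\zeta'})+Q(G_{\zeta'\zeta'})-Q(G_{\zeta'\zeta}).$$
By (7) and Hölder's inequality, its norm in $L^{4/\eta}(M^2)$ is $O(|\zeta-\zeta'|^\delta)$. Pairing it with $K_s(x,\cdot)\otimes\overline{K_s(x,\cdot)}$ and using (5), we get
$$\mathbb E|S(s)f(x)|^2\lesssim s^{-\eta/2}|\zeta-\zeta'|^\delta.\tag{8}$$

*Step 3: conclusion.* By (5), $\|S(t)f\|_{L^\infty}^q\lesssim t^{-1}\|S(s)f\|_{L^q}^q$ for $s\in[t/4,t/2]$. Average over these $s$, then apply Lemma 1(b), hypercontractivity and (8). For $q>4/\eta$ this yields
$$\mathbb E\|f\|_{-\eta}^q\lesssim\int_0^Ts^{q\eta/2-2}\,\mathbb E\|S(s)f\|_{L^q}^q\,ds\lesssim|\zeta-\zeta'|^{q\delta/2}.$$
So $Y$ extends to $h=0$ in $L^q(\Omega;\mathcal C^{-\eta})$, with the same bound. For $q\delta>4$, Kolmogorov's criterion gives a continuous version on $[0,T]\times[0,1]$. Almost surely it agrees with $Y$ on all of $\{h>0\}$, since both are continuous there. $\square$

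## 4. Local theory

By (1), $u_N=\Psi_N+v$ solves (2) exactly when
$$\partial_tv+aHv=F(v,Z):=\sum_{j=0}^m\sum_{k=0}^{m-1}Z_{jk}\,v^j\bar v^k,\qquad v(0)=v_0,\tag{9}$$
with the data
$$v_0^N=u_0-\Psi_N(0),\qquad Z^N_{jk}=-b\binom mj\binom{m-1}kP_{m-j,m-1-k}(\Psi_N;\sigma_N).$$
The only term of degree $n$ has coefficient $Z^N_{m,m-1}=-b$.

We now study (9) deterministically. Put $\nu=-s_0/2<1/n$, and fix $0<\kappa\le2\nu$ with $n\nu+\kappa<1$. Let $v_0\in\mathcal C^{s_0}$ and $Z_{jk}\in C([0,\tau];\mathcal C^{-\kappa})$, where $\tau\le T$. Write $\|Z\|_{-\kappa}=\max_{j,k}\sup_t\|Z_{jk}(t)\|_{-\kappa}$.

Let $X_\tau$ be the Banach space of those $v\in C([0,\tau];\mathcal C^{s_0})\cap C((0,\tau];C^1)$ for which
$$\|v\|_{X_\tau}=\sup_{0<t\le\tau}[v(t)]_t<\infty,\qquad\text{where } [f]_t=\|f\|_{s_0}+t^\nu|f|_t .$$
It embeds continuously in $E_\tau$.

Equations are understood in the sense of distributions for $t>0$. Testing against the $\varphi_\ell$ shows that this is equivalent to Duhamel's formula between positive times. For $v\in X_\tau$, the bounds below allow the initial time to tend to $0$, so (9) is equivalent to
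$$v=S(\cdot)v_0+I(v,Z),\qquad I(v,Z)(t)=\int_0^tS(t-s)F(v,Z)(s)\,ds.$$

Let $v,v'$ have norm at most $R$ in $X_\tau$, with $R\ge1$. Lemma 1 gives $\|S(\cdot)v_0\|_{X_\tau}\lesssim\|v_0\|_{s_0}$ and
$$\begin{aligned}
\|F(v,Z)(s)\|_{-\kappa}&\lesssim s^{-n\nu-\kappa/2}R^n\|Z\|_{-\kappa},\\
\|F(v,Z)(s)-F(v',Z)(s)\|_{-\kappa}&\lesssim s^{-n\nu-\kappa/2}R^{n-1}\|Z\|_{-\kappa}\,[v(s)-v'(s)]_s,\\
[S(t-s)f]_t&\lesssim(1-s/t)^{-(1+\kappa)/2}\|f\|_{-\kappa}.
\end{aligned}$$
The last line uses $|g|_t\le(1-s/t)^{-1/2}|g|_{t-s}$ and $\kappa\le2\nu$.

Both $n\nu+\kappa/2$ and $(1+\kappa)/2$ are less than $1$. We can thus fix $q<\infty$ such that $s^{-n\nu-\kappa/2}(1-s/t)^{-(1+\kappa)/2}$ is bounded in $L^{q'}((0,t),ds)$, uniformly for $t\le T$. Hölder's inequality gives
$$[I(v,Z)(t)]_t\lesssim t^{1/q}R^n\|Z\|_{-\kappa},\tag{10}$$
$$[I(v,Z)(t)-I(v',Z)(t)]_t\lesssim R^{n-1}\|Z\|_{-\kappa}\Big(\int_0^t[v(s)-v'(s)]_s^q\,ds\Big)^{1/q}.\tag{11}$$
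Moreover $I(v,Z)\in X_\tau$. Continuity at $0$ follows from (10). Continuity in $C^1$ for $t>0$ follows by dominated convergence after rescaling the integral to $[0,1]$.

**Proposition 3.** *Suppose $1+\|v_0\|_{s_0}+\|Z\|_{-\kappa}\le\Lambda$.*

*(a) There is a constant $c_0\in(0,1]$ such that, if $\tau\le c_0\Lambda^{-nq}$, then (9) has a solution with $\|v\|_{X_\tau}\lesssim\Lambda$.*

*(b) For any $\tau\le T$, let $v,v'$ be solutions of norm at most $R$ in $X_\tau$, with data $(v_0,Z)$ and $(v_0',Z')$. Then*
$$\|v-v'\|_{X_\tau}\le C(R,\Lambda)\big(\|v_0-v_0'\|_{s_0}+\|Z-Z'\|_{-\kappa}\big).$$

*(c) Solutions are unique in $C([0,\tau];\mathcal C^{s_0})\cap C((0,\tau];C^1)$. If $Z$ is continuous on $[0,\tau]\times M$, they are unique in $E_\tau$.*

*Proof.* (a) By (10) and (11), the map $v\mapsto S(\cdot)v_0+I(v,Z)$ is a contraction of a ball of radius $C\Lambda$.

(b) Let $e(t)=[v(t)-v'(t)]_t$, and let $e_0$ be the bracket on the right. By (10), (11) and the linearity of $I$ in $Z$,
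$$e(t)^q\le C(R,\Lambda)\Big(e_0^q+\int_0^te(s)^q\,ds\Big).$$
Apply Gronwall's lemma.

(c) We restart at positive times, as in [BC]. Let $v$ be a solution in the first class. For $s>0$, the shift $v(s+\cdot)$ lies in $X_{\tau-s}$, and its data are bounded uniformly in $s$. By (a) and (b), $[v(s+t)]_t\le C$ for all sufficiently small $s,t>0$. Letting $s\to0$ gives $v\in X_\tau$, and (b) gives uniqueness.

If $Z$ is continuous and $v\in E_\tau$ is a solution, then $F(v,Z)$ is continuous for $t>0$. Duhamel's formula and (5) then give $v\in C((0,\tau];C^1)$, so the first case applies. $\square$

## 5. Global theory

In this section we assume $\beta_1>0$ and $n-1<p_*$.

### Bounded coefficients

The following lemma involves no distributions, and the value of the exponent $J$ is irrelevant. Its first step is the classical $L^p$ estimate of [DGL].

**Lemma 4.** *There is $J\ge1$ with the following property. Let $L\ge1$ and $\tau\le T$. Suppose that $g$ is continuous and that $w\in C([0,\tau];C^1)$ satisfies*
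$$\partial_tw+aHw=-b|w|^{n-1}w+g,\qquad|g|\le L(1+|w|)^{n-1},\qquad\|w(0)\|_{C^1}\le L.$$
*Then $|w(t)|_t\lesssim L^J$ for $0<t\le\tau$.*

*Proof.* Call the right side of the equation $\Phi$. Since $\Phi$ is bounded and $w(0)\in W^{1,2}$, expansion in eigenfunctions gives $\partial_tw,Hw\in L^2([0,\tau]\times M)$. This justifies the differentiation below.

*Step 1: an $L^p$ bound.* For $p>2$, since $A$ is real,
$$D(|w|^{p-2}w)=\tfrac p2|w|^{p-2}Dw+\tfrac{p-2}2|w|^{p-4}w^2\,\overline{Dw}.$$
Hence, for any $z\in\mathbb C$,
$$\operatorname{Re}\big(z\langle Hw,|w|^{p-2}w\rangle\big)\ge\tfrac12\big(p\operatorname{Re}z-(p-2)|z|\big)\int_M|w|^{p-2}|Dw|^2.\tag{12}$$
Fix $p\in(n-1,p_*)$. The right side of (12) is then nonnegative for $z=a$, so
$$\frac1p\frac d{dt}\|w\|_{L^p}^p\le\int_M\Big(-\beta_1|w|^{p+n-1}+L(1+|w|)^{p+n-2}\Big)\lesssim L^{p+n-1}.$$
The last inequality holds because the integrand is negative unless $|w|\lesssim L$. As $n-1<p$, we obtain
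$$\sup_t\|w(t)\|_{L^p}\lesssim L^2.\tag{13}$$

*Step 2: smoothing.* Put $\vartheta=(n-1)/p<1$ and $U=1+\sup_t\|w(t)\|_{L^\infty}$. Since $|\Phi|\lesssim LU(1+|w|)^{n-1}$, the bound (13) gives $\|\Phi(t)\|_{L^{1/\vartheta}}\lesssim L^{2n-1}U$.

Let $0<h\le1$. Apply (5) to Duhamel's formula on $[\max(t-h,0),t]$, using $\|w(0)\|_{L^\infty}\le L$ when $t\le h$. We get
$$U\le Ch^{-1/p}L^2+Ch^{1-\vartheta}L^{2n-1}U$$
for some $C\ge1$. Choose $h$ so that $Ch^{1-\vartheta}L^{2n-1}=1/2$. Then $U$ is at most a constant times a fixed power of $L$.

Finally, $\|\Phi\|_{L^\infty}\lesssim LU^n$. Duhamel's formula on $[0,t]$ and (5) therefore give $|w(t)|_t\lesssim LU^n$. $\square$

### Distributional coefficients

**Proposition 5.** *Put $\eta=\kappa/(4nJ)$. Suppose that $Z_{jk}\in C([0,T];\mathcal C^{-\eta})$, that $Z_{m,m-1}=-b$, and that $1+\|v_0\|_{s_0}+\|Z\|_{-\eta}\le\Lambda$. Then (9) has a solution on $[0,T]$, and $\|v\|_{X_T}\le C(\Lambda)$.*

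*Proof.* Constants may now depend on $\Lambda$. Proposition 3 gives $t_0=t_0(\Lambda)>0$ and a solution with $\|v\|_{X_{2t_0}}\lesssim1$. Suppose it extends to a solution in $X_\tau$, where $2t_0\le\tau\le T$. Put
$$R=1+\|v\|_{X_\tau},\qquad\theta=R^{-4n/\kappa}.$$
Split $Z=Z^\flat+Z^\sharp$, where $Z^\flat_{m,m-1}=-b$ and $Z^\flat_{jk}=S(\theta)Z_{jk}$ for the other indices. Since $\eta\le\kappa/2$, Lemma 1 gives
$$\|Z^\sharp\|_{-\kappa}\lesssim\theta^{\kappa/4}=R^{-n},\qquad\|Z^\flat\|_{L^\infty}\lesssim\theta^{-\eta/2}=R^{1/(2J)}.$$

By (10), the function $y=I(v,Z^\sharp)$ satisfies $\|y\|_{X_\tau}\lesssim1$. In particular $\|y(t)\|_{C^1}\lesssim1$ on $[t_0,\tau]$. The difference $w=v-y$ satisfies $\|w(t_0)\|_{C^1}\lesssim1$ and, on $[t_0,\tau]$,
$$\partial_tw+aHw=F(w+y,Z^\flat)=-b|w|^{n-1}w+g.$$
Here $g$ is a polynomial in $w,\bar w$ of degree at most $n-1$, with continuous coefficients of size $O(R^{1/(2J)})$.

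Apply Lemma 4 from time $t_0$, with $L=CR^{1/(2J)}$. It gives $\|w(t)\|_{C^1}\lesssim R^{1/2}$ on $[2t_0,\tau]$. Together with the bounds on $y$ and on $v|_{[0,2t_0]}$, this yields
$$R\lesssim R^{1/2}.$$
Hence $R\lesssim1$, uniformly in $\tau$.

In particular $\|v(t)\|_{s_0}\lesssim1$. By Proposition 3(a), we can restart the equation at any $t\le\tau$ and solve for a fixed time $t_1=t_1(\Lambda)\le t_0$, or until $T$. Restart at $\tau-t_1/2$. By uniqueness on the overlap, this extends $v$ to time $\min(\tau+t_1/2,T)$. Finitely many such steps reach $T$. $\square$

## 6. Proof of the theorem

By Proposition 2, there is an event of probability one on which $\Psi_N\to\Psi$ and $Z^N\to Z^\infty$ in $C([0,T];\mathcal C^{-\eta})$ for all $T$ and all $\eta\in(0,1)$. On this event also $v_0^N\to v_0^\infty=u_0-\Psi(0)$ in $\mathcal C^{s_0}$.

(i) Take $T=1$, and set
$$\Lambda(t)=1+\sup_{N\le\infty}\Big(\|v_0^N\|_{s_0}+\max_{j,k}\sup_{s\le t}\|Z^N_{jk}(s)\|_{-\kappa}\Big).$$
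This process is finite, nondecreasing and adapted to the filtration of the noise. It is continuous because a uniformly convergent sequence of continuous paths is equicontinuous. Hence
$$\tau=\inf\{t\ge0:\ t\Lambda(t)^{nq}\ge c_0\}$$
is a stopping time with values in $(0,1]$, and $\tau=c_0\Lambda(\tau)^{-nq}$.

Proposition 3(a) gives solutions $v_N$ for all $N\le\infty$, uniformly bounded in $X_\tau$. Part (b) gives $v_N\to v_\infty$ in $X_\tau$, hence in $E_\tau$. Part (c) gives uniqueness in $E_\tau$ for finite $N$. Set $u_N=\Psi_N+v_N$ and $u=\Psi+v_\infty$.

For non-triviality, fix $t>0$. The variables $|z_\ell(t)|^2$ are independent exponentials, with means comparable to $1/(1+\ell)$ by Weyl's law. Their sum is thus almost surely infinite. Since $v_\infty(t)\in C^1$, we have $u(t)\notin L^2$ almost surely on $\{t\le\tau\}$.

(ii) Proposition 5 gives solutions $v_N$ on $[0,T]$ for all $N\le\infty$, uniformly bounded in $X_T$. Convergence and uniqueness follow again from Proposition 3(b) and (c). $\blacksquare$

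**Remark.** The limit $v_\infty$ solves (9) with coefficients $Z^\infty$. One can also interpret this limit equation in $E_\tau$, through the usual product $\mathcal C^{2\varepsilon}\times\mathcal C^{-\varepsilon}\to\mathcal C^{-\varepsilon}$. Lemma 1(b) then shows that any solution lies in $C((0,\tau];C^1)$. So the limit equation has a unique solution in $E_\tau$ as well.

## 7. A complement: arbitrary dispersion

The hypothesis $n-1<p_*$ was used only to obtain (13) for some $p>n-1$. Any other classical estimate giving (13) serves equally well. Here we use the energy estimate familiar from the deterministic theory [DGL, GV].

**Corollary 6.** *Part (ii) of the theorem holds for every $m\ge2$ whenever $\beta_1>0$ and $\alpha_2\beta_2\ge0$.*

This includes the Gibbs case $\alpha_2/\alpha_1=\beta_2/\beta_1$, in which [Tr] obtained global existence on the torus for almost every initial datum.

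*Proof.* If $\alpha_2=0$, then $p_*=\infty$ and the theorem applies. Otherwise take $\lambda=\beta_2/\alpha_2$ if $\beta_2\neq0$, and take $\lambda>0$ small if $\beta_2=0$. Then $z=\lambda a+\bar b$ satisfies $(p-2)|z|\le p\operatorname{Re}z$ for $p=2m$.

For $w$ as in Lemma 4, put $f=|w|^{n-1}w$ and $\mathcal E=\frac12\|Dw\|_{L^2}^2+\frac\lambda p\|w\|_{L^p}^p$. Then
$$\mathcal E'=-\alpha_1\|Hw\|_{L^2}^2-\lambda\beta_1\|f\|_{L^2}^2-\operatorname{Re}\big(z\langle Hw,f\rangle\big)+\operatorname{Re}\langle g,Hw+\lambda f\rangle.$$
By (12) and Young's inequality,
$$\mathcal E'\le\int_M\Big(-\tfrac12\lambda\beta_1|w|^{2n}+CL^2(1+|w|)^{2n-2}\Big)\lesssim L^{2n}.$$
Since $\mathcal E(0)\lesssim L^{2m}$, this proves (13) with $p=2m>n-1$. The rest of the proof is unchanged. $\square$

## Appendix: proof of the heat kernel bound (4)

By the spectral theorem and elliptic regularity, $\|S(t)f\|_{L^2}\le\|f\|_{L^2}$ and $\|S(t)f\|_{W^{4,2}}\lesssim t^{-2}\|f\|_{L^2}$. The Gagliardo–Nirenberg inequality
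$$\|g\|_{C^i}\lesssim\|g\|_{L^2}^{(3-i)/4}\|g\|_{W^{4,2}}^{(i+1)/4},\qquad i=0,1,2,$$
then gives $\|\nabla_x^iK_t(x,\cdot)\|_{L^2}\lesssim t^{-(i+1)/2}$. The same holds for the adjoint semigroup. From $S(t)=S(t/2)^2$ and Cauchy–Schwarz we obtain
$$\|K_t\|_{C^i(M\times M)}\lesssim t^{-1-i/2},\qquad i=0,1,2.\tag{14}$$

For the decay we use Davies' exponential weight [Da]. Fix $x,y,t$. Put $\omega=e^{-d(x,\cdot)/\sqrt t}$ and $g(s)=S(s)f$. Then
$$\frac12\frac d{ds}\|\omega g\|_{L^2}^2\le-\alpha_1\|\omega Dg\|_{L^2}^2+\frac{2|a|}{\sqrt t}\|\omega Dg\|_{L^2}\|\omega g\|_{L^2}\le\frac{|a|^2}{\alpha_1t}\|\omega g\|_{L^2}^2,$$
so $\|\omega S(t)f\|_{L^2}\lesssim\|\omega f\|_{L^2}$.

Take $f=\mathbf 1_{B(y,\rho)}$ with $\rho\le\sqrt t$. It follows that the mean of $K_t$ over $B(x,\rho)\times B(y,\rho)$ is $O(\rho^{-2}\omega(y))$. By (14), this mean differs from $K_t(x,y)$ by $O(\rho t^{-3/2})$. Choosing $\rho=\sqrt t\,\omega(y)^{1/3}$ gives, for all $x$ and $y$,
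$$|K_t(x,y)|\lesssim t^{-1}e^{-d(x,y)/(3\sqrt t)}.$$

Now apply Taylor's formula along geodesics of length $\rho\le\sqrt t$ in $M\times M$ starting at $(x,y)$. The last bound and (14) give
$$|\nabla_{x,y} K_t(x,y)|\lesssim\rho^{-1}t^{-1}\omega(y)^{1/3}+\rho t^{-2}.$$
Choosing $\rho=\sqrt t\,\omega(y)^{1/6}$ proves (4) with $c=1/6$. $\square$
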